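\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sparse $q$-orbits of closed geodesics]{Sparse $q$-orbits of closed geodesics and the square-root threshold}
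\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Nordentoft attached a closed geodesic on the modular surface to each unit modulo $q$, and showed that the geodesics indexed by a coset of size $q^\delta$ equidistribute when $\delta>7/8$. We lower the exponent to $5/6$ for all $q$, to $2/3$ for almost all $q$, and to $1/2$ for almost all smooth $q$. The last exponent is optimal, so the conjecture that any $\delta>0$ suffices is false. We also show that the error term has exact order $1/\log q$, which disproves a second conjecture, and we obtain a power saving after removing an explicit secondary term.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=\PSL_2(\R)$, and let $X_N=\Gamma_0(N)\backslash G$ be the unit tangent bundle of the modular surface of level $N$. We write $\av\phi$ for the integral of $\phi$ against the Haar probability measure. Duke \cite{Du} proved that the closed geodesics of a given discriminant equidistribute as the discriminant grows. The sparse equidistribution problems of Michel and Venkatesh \cite{MV} ask how small a subgroup of the class group can be while this remains true. Subgroups whose index is a small power of the discriminant were treated by Harcos--Michel \cite{HM} and Popa \cite{Pop}.

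Nordentoft \cite{No} found a version of this problem in which the class group is replaced by $U_q=(\Z/q\Z)^\times$. In this paper we extend his equidistribution theorem to smaller subgroups, determine its error term, and disprove the two conjectures that he made about it.

\subsection{Equidistribution for smaller subgroups}
Let $q\geq2$ be a multiple of $N$. An \emph{embedding} $\psi$ assigns to each $a\in U_q$ a hyperbolic matrix $\psi(a)\in\mathrm{SL}_2(\Z)$ with lower left entry $q$ and upper left entry congruent to $a$ modulo $q$. It is \emph{$M$-bounded} if $|\operatorname{tr}\psi(a)|\leq Mq$ for all $a$, and \emph{minimal} if each $|\operatorname{tr}\psi(a)|$ is as small as possible. Let $\cC_a\subset X_N$ be the oriented closed geodesic of $\psi(a)$, and $|\cC_a|$ its length. For a coset $cH$ of a subgroup $H\leq U_q$ put
\[
\nu^\psi_{cH}(\phi)=\frac{\sum_{a\in cH}\int_{\cC_a}\phi}{\sum_{a\in cH}|\cC_a|},
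\]
where the integrals are taken with respect to arc length. By \cite[Theorem 1.1]{No}, if $M$ is fixed and $|H|\geq q^\delta$ with $\delta>7/8$, then $\nu^\psi_{cH}(\phi)=\av\phi+O((\log q)^{-1+\eps})$ for $M$-bounded $\psi$ and $\phi\in C_c^\infty(X_N)$. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $N\geq1$ and $1/2<\delta<1$. There are $\eta>0$ and sets $\cE_1,\cE_2$ of positive integers, with respectively $O(Q^{1-\eta})$ and $o(Q)$ elements up to $Q$, with the following property. Let $N\mid q$, let $H\leq U_q$ have size at least $q^\delta$, and assume one of these conditions:
\begin{enumerate}
\item[(a)] $\delta>5/6$;
\item[(b)] $\delta>2/3$ and $q\notin\cE_1$;
\item[(c)] $q\notin\cE_2$, and no prime factor of $q$ exceeds $q^{(2\delta-1)^2/16}$.
\end{enumerate}
Then for every coset $cH$, every $M\geq1$, every $M$-bounded $\psi$ and every $\phi\in C_c^\infty(X_N)$,
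\begin{equation}\label{eq:main}
\nu^\psi_{cH}(\phi)=\av\phi+O_{\phi,\delta}\Big(\frac{\log 2M}{\log q}\Big).
\end{equation}
\end{thm}

We call such pairs $(q,H)$ \emph{admissible}. For $N=1$, case (b) includes almost all primes. For each $\delta>1/2$, case (c) covers a set of moduli of positive density. The theorem allows traces of size $q^{1+o(1)}$, whereas \cite[Theorem 7.2]{No} allows $q(\log q)^{2-\eps}$.

Conjecture 1.4 of \cite{No} predicts equidistribution for every $\delta>0$. However, below the square root mass can escape to the cusps.

\begin{thm}\label{thm:escape}
Let $q=mr$ be a multiple of $N$ with $m\leq q^{1/2}$, and let $H=\{a\in U_q:a\equiv1\bmod r\}$, so that $|H|\geq\varphi(m)$. For every compact $\Omega\subset X_N$ and every $M$-bounded $\psi$,
\[
\nu_H^\psi(\Omega)\leq\frac{2\log m}{\log q}+O_{\Omega,M}\Big(\frac1{\log q}\Big).
\]
\end{thm}

If $0<\delta<\delta'<\delta''<1/2$, then every $q$ without prime factors above $q^{\delta''-\delta'}$ has a divisor $m\in[q^{\delta'},q^{\delta''}]$. Thus the conjecture fails for every $\delta<1/2$, and the exponent $1/2$ in case (c) is best possible.

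\begin{remark}
Some related results concern the fractions $a/q$ themselves. David and Shapira \cite{DS} proved equidistribution of the associated divergent geodesics for sets of $q^{1-o(1)}$ numerators, provided that no mass escapes. For prime $q$, Chang \cite{Ch} studied the partial quotients of $a/q$ with $a$ in a large subgroup, and Fouvry--Kowalski--Michel \cite{FKM} treated Hecke points indexed by large cosets.
\end{remark}

\subsection{The error term}
Conjecture 1.5 of \cite{No} predicts a power saving in \eqref{eq:main}. This fails for every bounded embedding, even when $H=U_q$. The reason is a secondary term, analogous to the constant in Porter's formula \cite{Por} for the mean length of a continued fraction.

\begin{thm}\label{thm:error}
Let $q\to\infty$ along admissible pairs $(q,H)$, and let $cH$ be any coset.
\begin{enumerate}
\item[(i)] There is $\eta=\eta(\delta)>0$ such that for minimal $\psi$ and $\phi\in C_c^\infty(X_N)$,
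\[
\nu^\psi_{cH}(\phi)=\av\phi+\frac{C(\phi)}{2\log(q/2e)}+O_{\phi,\delta}(q^{-\eta}),\qquad
C(\phi)=\int_{-1/2}^{1/2}\int_0^1\cR_\phi(x,u)\,dx\,du.
\]
The function $\cR_\phi$ depends only on $\phi$ and is defined in \eqref{eq:R}.
\item[(ii)] For each $M\geq1$ there are $\phi\geq0$ in $C_c^\infty(X_N)$ and $c_0>0$ such that $\nu^\psi_{cH}(\phi)\leq\av\phi-c_0/\log q$ for all large $q$ and all $M$-bounded $\psi$.
\end{enumerate}
\end{thm}

\subsection{The idea of the proof}
As in \cite{No}, we compare $\cC_a$ with the vertical lines above $a/q$ and $-\bar a/q$. We keep the bounded difference between the two periods, and it contributes to the secondary term. It then remains to show that the points $a/q+iy$, $a\in cH$, sample the closed horocycle at height $y\geq1/q$ correctly. This is a sum over the $k=[U_q:H]$ characters that are trivial on $H$.

The exponent $7/8$ comes from applying the subconvexity bound of Blomer--Harcos \cite{BH} to each character. For case (a) we amplify only once, with a linear combination of all $k$ characters, in the spirit of the Hal\'asz--Montgomery large values method \cite{Mo}. This reduces the diagonal term, and replaces $kq^{-1/8}$ by $k^{3/4}q^{-1/8}$. Amplification in the family of level $q$ is due to Bykovski\u\i\ \cite{By} and Blomer--Harcos. Its formulation by correlation sums is from \cite{FKM}, and we carry it out with a pre-trace inequality as in \cite{IS,HS}. Prime powers are manageable because the relevant discriminant is linear in $bc$ (see \eqref{eq:disc}), and because characters of small order have almost squarefree conductor.

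The sampling estimates in cases (b) and (c) use no automorphic forms. Case (b) follows from the large sieve. In case (c) we first average the test function over the part of the coset belonging to one factor of $q$, which makes it small in $L^2$. This step resembles the method of Venkatesh \cite{Ve}. We then remove the other factors one at a time by positivity. Each step loses a local index and gains, on average over $q$, the square root of the factor.

\subsection{Final remarks}
The natural corrected conjecture is that $\delta>1/2$ suffices for every $q$. It is noted in \cite{No} that this range follows from the generalized Lindel\"of hypothesis. We do not prove it unconditionally. Theorem \ref{thm:escape} needs a composite modulus, so for prime $q$ the original conjecture remains open.

\section{Background}
We write $\E$ for the average over a finite set, $e(x)=e^{2\pi ix}$, and $\sigma_0$ for the divisor function. Implied constants may depend on $N,\delta,\phi,\eps$. The letter $\eta$ denotes a positive constant depending only on $\delta$, which may decrease from line to line. Put
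\[
g(x,y)=\begin{psmallmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{psmallmatrix},\qquad w=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}.
\]
Then $g(x,y)$ and $g(x,y)w$ are the upward and downward unit vectors at $x+iy$.

\subsection{Character sums}\label{sec:char}
Let $H^\perp$ be the group of characters of $U_q$ that are trivial on $H$. For a $1$-periodic function $\Phi$,
\begin{equation}\label{eq:orth}
\E_{a\in cH}\Phi(a/q)=\frac1{\varphi(q)}\sum_{\chi\in H^\perp}\chi(c)\,\mathcal G(\chi,\Phi),\qquad
\mathcal G(\chi,\Phi)=\sum_{a\in U_q}\bar\chi(a)\Phi(a/q).
\end{equation}
Suppose that $\chi$ is induced by the primitive character $\chi^*$ modulo $r$, and that the Fourier series of $\Phi$ converges absolutely. The evaluation of Gauss sums \cite[Lemma 3.2]{IK} gives
\begin{equation}\label{eq:gauss}
|\mathcal G(\chi,\Phi)|\leq r^{1/2}\sum_{d\mid q/r}d\,\Big|\sum_{m}\widehat\Phi(dm)\chi^*(m)\Big|.
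\end{equation}
In particular,
\begin{equation}\label{eq:gauss2}
\Big|\sum_{a\in U_q}\bar\chi(a)e(na/q)\Big|\leq\sigma_0(q)\,q^{1/2}(n,q)^{1/2}.
\end{equation}

We next recall stationary phase modulo $p^j$ for $j\geq2$ \cite[Section 12.3]{IK}. Put $i=\lfloor j/2\rfloor$, and define $A_\chi\bmod p^i$ by $\chi(1+p^{j-i}z)=e(A_\chi z/p^i)$. The map $\chi\mapsto A_\chi$ is a homomorphism, and $p\nmid A_\chi$ when $\chi$ is primitive. Let $f,f_\nu$ be rational functions, and consider
\[
\sum_{x\bmod p^j}e\big(f(x)/p^j\big)\prod_\nu\chi_\nu(f_\nu(x)),\qquad
\partial=f'+\sum_\nu A_{\chi_\nu}f_\nu'/f_\nu,
\]
where the sum is restricted to $x$ at which the $f_\nu$ and all denominators are units. A class $x\bmod p^i$ contributes zero unless $\partial(x)\equiv0\bmod p^i$, in which case we call it \emph{stationary}. A stationary class contributes $O(p^{j/2})$ if $p\nmid\partial'(x)$. Otherwise we call it \emph{degenerate}, and it contributes $O(p^{(j+1)/2})$.

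\subsection{Spectral theory of automorphic forms}\label{sec:spec}
We use the spectral expansion in the form given in \cite[Sections 2.2--2.3]{No}. For $\phi\in C_c^\infty(X_N)$, the function $\phi-\av\phi$ is a sum and integral of functions $g\mapsto F(g(0,l)g)$. Here $lN'\mid N$, and $F$ is a Hecke normalized cuspidal or unitary Eisenstein newform of level $N'$ and some even weight. Let $T_F$ be $1$ plus the sum of the absolute values of its weight and spectral parameter. The coefficients of the expansion are absolutely summable against every power of $T_F$.

Writing $\lambda(n)$ for the Hecke eigenvalues, we have
\begin{equation}\label{eq:four}
F(g(x,y))=F_\infty(y)+\sum_{n\neq0}\frac{\lambda(|n|)}{|n|^{1/2}}W(ny)e(nx),\qquad
\Big(y\frac d{dy}\Big)^jW(y)\ll_{j,B}\frac{T_F^{O_{j,B}(1)}|y|^{1/4}}{(1+|y|)^B}.
\end{equation}
The bound for $j=0$ follows from those in \cite[Section 2.2]{No}, and the others follow from the recurrence for Whittaker functions. We also have $\sum_{n\leq X}|\lambda(n)|^2\ll X(XT_F)^\eps$ and $\lambda(n)\ll n^{\theta+\eps}$, with $\theta=7/64$ for cusp forms \cite{Ki} and $\theta=0$ for Eisenstein series.

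If $F$ is cuspidal, then $\|F\|_2\ll T_F^\eps$, the numbers $\lambda(\ell)$ with $(\ell,N)=1$ are real, and
\begin{equation}\label{eq:RS}
\Lambda:=\sum_{\ell\leq L,\ (\ell,Nr)=1}\lambda(\ell)^2\gg L\,r^{-\eps}T_F^{-O(1)}\qquad(L,r\geq1).
\end{equation}
Indeed, by Rankin--Selberg theory a smooth minorant of this sum has a main term $\gg L(rT_F)^{-\eps}$ and an error $O(L^{3/4}r^\eps T_F^{O(1)})$. When the main term does not dominate, the term $\ell=1$ already gives \eqref{eq:RS}.

\section{From geodesic periods to horocycles}
Regard $\phi\in C_c^\infty(X_N)$ as a function on $G$. It is bounded, and Lipschitz for a left invariant metric. Put $\phi^-(x,y)=\phi(g(x,y))$ and $\phi^+(x,y)=\phi(g(x,y)w)$. Both vanish for large $y$. By the equidistribution of closed horocycles \cite{Sa}, $\int_0^1\phi^\pm(x,y)\,dx=\av\phi+O(y^{1/4})$. We may therefore define
\[
\cA_\phi=\sum_\pm\int_0^\infty\Big(\int_0^1\phi^\pm(x,y)\,dx-\av\phi\mathbf 1_{y\leq1}\Big)\frac{dy}y.
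\]

For $x\in\R$ and $u\neq0$, consider the geodesic from $x^-=x-u$ to $x^+=x$. It is a semicircle of radius $\rho=|u|/2$. Let $v^\pm(y)$ be its unit tangent vector at height $y$, on the half nearer to $x^\pm$. For $0\leq y_0\leq\rho$ define
\begin{equation}\label{eq:B}
\cB_\phi(x,u;y_0)=\sum_\pm\bigg[\int_{y_0}^\rho\Big(\frac{\phi(v^\pm(y))}{\sqrt{1-y^2/\rho^2}}-\phi^\pm(x^\pm,y)\Big)\frac{dy}y-\int_\rho^\infty\phi^\pm(x^\pm,y)\frac{dy}y\bigg].
\end{equation}
For $y_0>0$ this is the integral of $\phi$ along the semicircle minus its integrals along the two vertical lines, all truncated below at height $y_0$. Put $\cB_\phi(x,u)=\cB_\phi(x,u;0)$ and
\begin{equation}\label{eq:R}
\cR_\phi(x,u)=\cA_\phi+\cB_\phi(x,u)-2\av\phi\log|u|.
\end{equation}
These functions are $1$-periodic in $x$.

\begin{lemma}\label{lem:B}
We have $\cB_\phi(x,u;y_0)=\cB_\phi(x,u)+O(y_0/\rho)$ and $\cB_\phi(x,u)\ll1+|\log|u||$. If each endpoint $x^\pm$ is moved by at most $\Delta\leq\rho/3$, then $\cB_\phi(x,u)$ changes by $O(\sqrt{\Delta/\rho})$.
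\end{lemma}
\begin{proof}
The base point of $v^\pm(y)$ is within Euclidean distance $y^2/\rho$ of $x^\pm+iy$, and its angle with the vertical is $\arcsin(y/\rho)$. The expression in round brackets in \eqref{eq:B} is therefore
\begin{equation}\label{eq:bracket}
\ll (y/\rho)(1-y^2/\rho^2)^{-1/2}.
\end{equation}
This proves convergence and the first two claims.

For the last claim, truncate at $y_0=\sqrt{\Delta\rho}$, which is less than $9/10$ of either radius. The affine isometry taking the old semicircle to the new one moves a tangent vector at height $y$ by $O(\Delta/y)$, and multiplies heights by $1+O(\Delta/\rho)$. The vertical lines also move by $O(\Delta/y)$ at height $y$. Hence the truncated integrals change by $O(\Delta/y_0)$, while the truncation costs $O(y_0/\rho)$.
\end{proof}

Given an embedding $\psi$, put $x_a^\pm=\psi(a)^{\pm1}\infty$ and $u_a=x_a^+-x_a^-=\operatorname{tr}\psi(a)/q$. Modulo $1$ we have $x_a^+\equiv a/q$, $x_a^-\equiv-\bar a/q$ and $u_a\equiv(a+\bar a)/q$.

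\begin{prop}\label{prop:geo}
Put $\tau=q|u_a|\geq3$. Then $|\cC_a|=2\log\tau+O(1/\tau)$ and
\[
\int_{\cC_a}\phi=\cB_\phi(a/q,u_a)+\sum_\pm\int_{1/q}^\infty\phi^\pm(x_a^\pm,y)\frac{dy}y+O(1/\tau).
\]
\end{prop}
\begin{proof}
The length is determined by $2\cosh(|\cC_a|/2)=\tau$. The axis of $\psi(a)$ has radius $\rho'=\sqrt{\tau^2-4}/(2q)$. It runs from $\xi^-$ to $\xi^+$, where
\begin{equation}\label{eq:ends}
|\xi^\pm-x_a^\pm|=\frac{\tau-\sqrt{\tau^2-4}}{2q}\leq\frac3{2q\tau}.
\end{equation}
At distance $t$ from its top the axis has height $\rho'/\cosh t$. Thus $\cC_a$ is the image of the part above the height $y_0=2\rho'/\tau=q^{-1}\sqrt{1-4/\tau^2}$. By Lemma \ref{lem:B},
\[
\int_{\cC_a}\phi=\cB_\phi(\xi^+,\xi^+-\xi^-)+\sum_\pm\int_{y_0}^\infty\phi^\pm(\xi^\pm,y)\frac{dy}y+O(1/\tau).
\]
Now replace $\xi^\pm$ by $x_a^\pm$ and $y_0$ by $1/q$. In the first term this costs $O(1/\tau)$, by Lemma \ref{lem:B} with $\Delta/\rho=3/\tau^2$. In the second it costs $O(1/\tau)$ by the Lipschitz bound.
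\end{proof}

\section{Weyl sums}
Put $\Phi_y(x)=\phi^-(x,y)-\int_0^1\phi^-(t,y)\,dt$ and
\[
D(\phi;cH)=\int_{1/q}^q\big|\E_{a\in cH}\Phi_y(a/q)\big|\frac{dy}y.
\]
This section proves the following estimate.

\begin{thm}\label{thm:weyl}
The sets $\cE_1,\cE_2$ can be chosen so that $D(\phi;cH)\ll q^{-\eta}$ for all admissible $(q,H)$, all cosets $cH$ and all $\phi\in C_c^\infty(X_N)$.
\end{thm}

\subsection{Correlation sums}
Write $r=r_1r_2$, where $r_1$ is the product of the primes dividing $r$ exactly once. For primitive characters $\chi,\chi'$ modulo $r$ and an integer matrix $\sigma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, put
\[
\cK(\sigma)=\sum_{x\bmod r}\chi(ax+b)\bar\chi(cx+d)\bar\chi'(x).
\]
We call a matrix \emph{monomial} if it is diagonal or antidiagonal.

\begin{lemma}\label{lem:corr}
Let $Z>0$ and $1\leq n\leq L^2$ with $(n,r)=1$. Let $\sigma$ run over the non-monomial matrices of determinant $n$ with $|a|,|d|,|b|/Z,|c|Z\ll L$. Then
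\[
\sum_\sigma|\cK(\sigma)|\ll(rL)^\eps r^{1/2}L\big(L+Z+Z^{-1}+r_2^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Suppose first that $c=0$, so that $b\neq0$. Expanding $\chi(ax+b)$ in additive characters and using \eqref{eq:gauss2}, we find
\[
|\cK(\sigma)|=\Big|\sum_{h\in U_r}\bar\chi\chi'(h)e(hb/r)\Big|\ll r^{1/2+\eps}(b,r)^{1/2}.
\]
Since $ad=n$, these matrices contribute $\ll(rL)^\eps r^{1/2}LZ$. Interchanging the rows or the columns of $\sigma$ amounts to conjugating $\chi$ or $\chi'$. The other matrices with a zero entry therefore contribute the same amount, with $Z$ replaced by $Z^{-1}$ or $1$.

Now let $abcd\neq0$. The sum $\cK(\sigma)$ is a product of local sums modulo the prime powers $p^j\,\|\,r$. For $j=1$, Weil's bound gives $O(p^{1/2})$ unless $\sigma$ preserves $\{0,\infty\}$ modulo $p$. In that case $\sigma$ is monomial modulo $p$, and so $p^2\mid abcd$.

For $j\geq2$, choose integers $A,A'$ representing $A_\chi,A_{\chi'}$. They are prime to $p$. In the notation of Section \ref{sec:char},
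\[
\partial(x)=\frac{Anx-A'(ax+b)(cx+d)}{x(ax+b)(cx+d)}.
\]
The numerator has discriminant
\begin{equation}\label{eq:disc}
\Delta_p=\big(An-A'(ad+bc)\big)^2-4A'^2abcd=n\big(n(A-A')^2-4AA'bc\big).
\end{equation}
Let $v$ be the $p$-adic valuation of $\Delta_p$. A polynomial of degree at most two with this discriminant has $O(p^{v/2})$ roots modulo any power of $p$, and a stationary class can be degenerate only if $v\geq1$. So the local sum is $O(p^{j/2+v})$. It is also at most $p^j$. Multiplying the local bounds gives
\[
\cK(\sigma)\ll r^{1/2+\eps}D_1^{1/2}\min(D_2,r_2^{1/2}),\qquad D_2=\prod_{p^j\|r_2}(\Delta_p,p^j),
\]
for some $D_1\mid r_1$ with $D_1^2\mid abcd$.

Put $m=bc\ll L^2$. Then $abcd=m(m+n)\neq0$, so $D_1\ll L^2$, and $m$ determines $\sigma$ up to $O(L^\eps)$ possibilities. Given $D_1$ and $D_2$, the condition $D_1\mid m(m+n)$ and \eqref{eq:disc} confine $m$ to $O(r^\eps)$ classes modulo $D_1D_2$. The total contribution is therefore
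\[
\ll(rL)^\eps r^{1/2}\sum_{\substack{D_1\mid r_1,\ D_2\mid r_2\\D_1\ll L^2}}D_1^{1/2}\min(D_2,r_2^{1/2})\Big(\frac{L^2}{D_1D_2}+1\Big)\ll(rL)^{2\eps}r^{1/2}\big(L^2+Lr_2^{1/2}\big).\qedhere
\]
\end{proof}

\subsection{A large values estimate}
For $F$ as in \eqref{eq:four}, put
\[
S(\chi,y)=\sum_{n\neq0}\frac{\lambda(|n|)\chi(n)}{|n|^{1/2}}W(ny).
\]

\begin{prop}\label{prop:large}
Let $F$ be cuspidal, and let $\cX$ be any set of primitive characters modulo $r$. For $y>0$ and $L\geq1$,
\[
\sum_{\chi\in\cX}|S(\chi,y)|^2\ll T_F^{O(1)}(rL)^\eps\Big(\frac rL+|\cX|\,r^{1/2}\Big(L+r_2^{1/2}+\frac1{ry}\Big)\Big).
\]
\end{prop}
\begin{proof}
We suppress factors $T_F^{O(1)}(rL)^\eps$ and put $Z=ry$. Duality and the P\'olya--Vinogradov inequality give
\[
\sum_{\chi\in\cX}\Big|\sum_{n\leq X}a_n\chi(n)\Big|^2\ll\big(X+|\cX|r^{1/2}\log2r\big)\sum_n|a_n|^2.
\]
Applied to the dyadic pieces of $S(\chi,y)$, this bounds our sum by $y^{-1}+|\cX|r^{1/2}$. That suffices if $Z>L$, so assume $Z\leq L$.

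Let $v=\sum_{\chi\in\cX}c_\chi\bar\chi$ with $\sum|c_\chi|^2=1$. Put $g_x=g(x/r,y)$ and $P(h)=\sum_{x\bmod r}v(x)F(g_xh)$. By \eqref{eq:four}, $P(1)=\sum_\chi c_\chi\tau(\bar\chi)S(\chi,y)$, where $\tau(\bar\chi)$ is the Gauss sum. We choose the $c_\chi$ so that $|P(1)|^2=r\sum_\chi|S(\chi,y)|^2$.

Fix a Haar measure on $G$ and a compact neighbourhood $\Omega$ of $1$. The function $P$ has the same weight and Casimir eigenvalue as $F$, so the Sobolev inequality gives $|P(1)|\ll\|P\|_{L^2(\Omega)}$. Choose $\kappa\in L^2(\Omega)$ of norm $1$ with $\int P\kappa=\|P\|_{L^2(\Omega)}$. Let $\Gamma=\Gamma_0(Nr)$ and
\[
\Theta(h)=\sum_{x\bmod r}v(x)\sum_{\gamma\in\Gamma}\kappa(g_x^{-1}\gamma h).
\]
Unfolding gives $\int_{\Gamma\backslash G}F\Theta=\int P\kappa$.

For $(n,Nr)=1$, let $\mathcal M_n$ be the set of integer matrices of determinant $n$ with lower left entry divisible by $Nr$, taken up to sign. The Hecke operator $\mathcal T_nf(h)=n^{-1/2}\sum_{\gamma\in\Gamma\backslash\mathcal M_n}f(n^{-1/2}\gamma h)$ is real and self-adjoint on $L^2(\Gamma\backslash G)$. Let $\mathcal T=\sum\lambda(\ell)\mathcal T_\ell$, summed over $\ell\leq L$ prime to $Nr$. Then $\mathcal TF=\Lambda F$. The Hecke relations give $\mathcal T^2=\sum_{n\leq L^2}\alpha_n\mathcal T_n$, where, with all variables prime to $Nr$,
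\begin{equation}\label{eq:alpha}
\sum_n\frac{|\alpha_n|}{n^{1/2}}\leq\sum_{d\leq L}\Big(\sum_{\ell\leq L/d}\frac{|\lambda(d\ell)|}{\ell^{1/2}}\Big)^2\ll\Lambda.
\end{equation}
Since $\int_{\Gamma\backslash G}|F|^2\ll r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pretrace}
\Lambda^2\sum_{\chi\in\cX}|S(\chi,y)|^2\ll\frac1r\Big|\int_{\Gamma\backslash G}F\cdot\mathcal T\Theta\Big|^2\ll\sum_n|\alpha_n|\,|\langle\mathcal T_n\Theta,\Theta\rangle|.
\end{equation}

The function $K(g)=\int_G\kappa(gh)\bar\kappa(h)\,dh$ is bounded by $1$ and supported in $\Omega\Omega^{-1}$. Unfolding again,
\[
n^{1/2}\langle\mathcal T_n\Theta,\Theta\rangle=\sum_{x,x'\bmod r}v(x')\bar v(x)\sum_{\gamma\in\mathcal M_n}K(n^{-1/2}g_{x'}^{-1}\gamma g_x).
\]
Using $g_x=g(0,1/r)g(x,1)g(0,Z)$, write
\[
g_{x'}^{-1}\gamma g_x=\begin{pmatrix}a&-b/Z\\-cZ&d\end{pmatrix}.
\]
As $\gamma$ runs over $\mathcal M_n$, the matrix $\sigma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ runs, up to sign, over the integer matrices of determinant $n$ with $N\mid c$ and $x'(cx+d)\equiv ax+b\bmod r$. The congruence forces $cx+d$ to be a unit, since $(n,r)=1$. The support of $K$ restricts $\sigma$ to the range of Lemma \ref{lem:corr}. Hence
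\[
n^{1/2}|\langle\mathcal T_n\Theta,\Theta\rangle|\leq\sum_\sigma\Big|\sum_{\substack{x\bmod r\\(cx+d,r)=1}}v\Big(\frac{ax+b}{cx+d}\Big)\bar v(x)\Big|.
\]
There are $O(\sigma_0(n))$ monomial matrices, and each contributes at most $\sum_x|v(x)|^2\leq r$. For the others we expand $v$, and use Lemma \ref{lem:corr} and $(\sum|c_\chi|)^2\leq|\cX|$. This gives
\[
n^{1/2}|\langle\mathcal T_n\Theta,\Theta\rangle|\ll r+|\cX|r^{1/2}L\big(L+Z^{-1}+r_2^{1/2}\big).
\]
Insert this in \eqref{eq:pretrace}, and apply \eqref{eq:alpha} and \eqref{eq:RS}.
\end{proof}

\subsection{All moduli}
\begin{proof}[Proof of Theorem \ref{thm:weyl} in case (a)]
Let $F$ be a newform of level $N'\mid N$, and put $\Phi(x)=F(g(x,y))-F_\infty(y)$. We claim that for any modulus $q$, any coset of index $k\leq q^{1/6}$ and any $y\geq1/q$,
\begin{equation}\label{eq:claim}
\Sigma:=|\E_{a\in cH}\Phi(a/q)|\ll T_F^{O(1)}k^{3/4}q^{-1/8+\eps}.
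\end{equation}
For $l\mid q$, replacing $F$ by $g\mapsto F(g(0,l)g)$ replaces $(q,y)$ by $(q/l,ly)$, and replaces $cH$ by its image modulo $q/l$, whose index is no larger. Since $k\leq q^{1-\delta}$ in case (a), the theorem follows from \eqref{eq:claim} and Section \ref{sec:spec}.

In proving \eqref{eq:claim} we suppress factors $T_F^{O(1)}q^\eps$. Let $\cX_r$ be the set of primitive characters modulo $r$ that induce elements of $H^\perp$. The Hecke relations give
\[
\sum_m\widehat\Phi(dm)\chi(m)=d^{-1/2}\sum_{h\mid d,\ (h,N')=1}\frac{\mu(h)\chi(h)}{h^{1/2}}\lambda(d/h)S(\chi,dhy).
\]
By \eqref{eq:orth} and \eqref{eq:gauss}, there are $r,d$ with $rd\mid q$, and $y'\geq d/q$, such that
\begin{equation}\label{eq:Sigma}
\Sigma\ll q^{-1}r^{1/2}d^{1/2+\theta}\sum_{\chi\in\cX_r}|S(\chi,y')|.
\end{equation}

Suppose that $F$ is cuspidal and $\cX_r$ is nonempty. If a character is primitive modulo $p^j$, then $p^{j-1}$ divides its order for odd $p$, and twice its order for $p=2$. Characters in $\cX_r$ have order at most $k$, so $r_2^{1/2}\leq2k$. Take $L=q^{1/4}k^{-1/2}\geq k$. Since $1/(ry')\leq q/(rd)$, Proposition \ref{prop:large} gives
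\[
\sum_{\chi\in\cX_r}|S(\chi,y')|^2\ll r^{1/2}q^{1/4}k^{1/2}\frac q{rd}.
\]
By Cauchy--Schwarz, $\Sigma^2\ll k^{3/2}q^{-3/4}r^{1/2}d^{2\theta}\leq k^{3/2}q^{-1/4}$.

If $F$ is an Eisenstein series, then
\[
\sum_{n\geq1}\lambda(n)\chi(n)n^{-s}=L(s+it,\xi\chi)L(s-it,\bar\xi\chi),
\]
where $|t|\leq T_F$ and the conductor of $\xi$ divides $N$. For $r>N$ there are no poles. Petrow and Young \cite{PY} proved that $L(\frac12+it,\chi')\ll(r'(1+|t|))^{1/6+\eps}$ for every character $\chi'$ of any modulus $r'$. Mellin inversion therefore gives $S(\chi,y')\ll r^{1/3}$. For $r\leq N$ we use the trivial bound $S(\chi,y')\ll(q/d)^{1/2}$. Now \eqref{eq:Sigma} gives $\Sigma\ll kq^{-1/6}\leq k^{3/4}q^{-1/8}$.
\end{proof}

\subsection{Almost all moduli}
In the next two propositions, $\Phi$ is any smooth $1$-periodic function with
\begin{equation}\label{eq:Phi}
\widehat\Phi(0)=0,\qquad\|\Phi\|_2\leq1,\qquad\|\Phi'\|_2\leq Q.
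\end{equation}
Let $D^*(q,\Phi)$ be the maximum of $|\E_{a\in cH}\Phi(a/q)|$ over all cosets with $|H|\geq q^\delta$, or $0$ if there are none.

\begin{prop}\label{prop:sieve}
If $\delta>2/3$, then $\sum_{Q/2<q\leq Q}D^*(q,\Phi)\ll Q^{1-\eta}$.
\end{prop}
\begin{proof}
Suppose first that $\widehat\Phi$ is supported in $|n|\leq TQ$, with $T\geq1$. At most $Q/(rd)$ moduli $q\leq Q$ are divisible by $rd$. So \eqref{eq:gauss} gives
\[
\sum_{q\leq Q}\sum_{\chi\bmod q}|\mathcal G(\chi,\Phi)|^4\ll Q^{2+\eps}\sum_{d\leq Q}d^2\sum_{r\leq Q/d}\ \sum_{\substack{\chi\bmod r\\\text{primitive}}}\Big|\sum_m\widehat\Phi(dm)\chi(m)\Big|^4.
\]
We apply the large sieve inequality \cite[Theorem 7.13]{IK} to the square of the inner sum, which has length $(TQ/d)^2$. With the divisor bound, the right side is
\[
\ll(TQ)^\eps T^2Q^4\sum_d\Big(\sum_m|\widehat\Phi(dm)|^2\Big)^2\ll(TQ)^{2\eps}T^2Q^4\|\Phi\|_2^4.
\]
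A general $\Phi$ satisfying \eqref{eq:Phi} is a sum of such pieces, with $T=2^j$ and $L^2$-norm $O(2^{-j})$. By Minkowski's inequality its fourth moment is $O(Q^{4+\eps})$. The groups $H^\perp$ attaining the maxima contain at most $Q^{2-\delta}$ characters in total. By \eqref{eq:orth} and H\"older's inequality, the sum to be estimated is $\ll Q^{3(2-\delta)/4+\eps}$.
\end{proof}

Put $\beta=(2\delta-1)/4$. Let $\mathcal S$ be the set of $q$ such that no prime power divisor of $q$ exceeds $q^{\beta^2}$, and $U_q$ has a cyclic subgroup of index at most $q^\beta$.

\begin{prop}\label{prop:smooth}
If $\delta>1/2$, then $\sum_{q\in\mathcal S,\ Q/2<q\leq Q}D^*(q,\Phi)\ll Q^{1-\beta^2/2+\eps}$.
\end{prop}
\begin{proof}
We first attach nonnegative periodic Lipschitz functions to an arbitrary sequence of positive integers $q_0,q_1,\ldots\leq Q$. Put
\begin{align*}
\Psi_0(x)&=\Big(\sum_{H_0}[U_{q_0}:H_0]^{-2}\sum_{S\in U_{q_0}/H_0}\big|\E_{a\in S}\Phi(x+a/q_0)\big|^2\Big)^{1/2},\\
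\Psi_j(x)&=\big|\E_{a\bmod q_j}\Psi_{j-1}(x+a/q_j)-\widehat\Psi_{j-1}(0)\big|\qquad(j\geq1).
\end{align*}
Here $H_0$ runs over the distinct subgroups of the form $U_{q_0}^l=\{a^l:a\in U_{q_0}\}$, of which there are at most $\sigma_0(\varphi(q_0))$. The function $\Psi_j$ depends only on $q_0,\dots,q_j$. For $0<s<1$ we use the norm
\[
\|\Psi\|_{(s)}^2=\sum_m|\widehat\Psi(m)|^2\big(1+|m/Q|^{2s}\big)=\|\Psi\|_2^2+\frac{c_s}{Q^{2s}}\int_\R\frac{\|\Psi(\cdot+t)-\Psi\|_2^2}{|t|^{1+2s}}\,dt,
\]
where $c_s>0$ is a constant. The second expression shows that taking the absolute value of a function, or the length of a vector-valued function, does not increase this norm. By orthogonality and \eqref{eq:gauss2},
\[
[U_{q_0}:H_0]^{-2}\sum_S|\E_{a\in S}e(ma/q_0)|^2\ll q_0^{-1+\eps}(m,q_0).
\]
Also, averaging modulo $q_j$ retains only the frequencies divisible by $q_j$. The divisor bound therefore gives
\[
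\sum_{q_0\leq Q}\|\Psi_0\|_{(s)}^2\ll Q^{3\eps}\|\Phi\|_{(s+\eps)}^2,\qquad
\sum_{q_j\leq Q}\|\Psi_j\|_{(s)}^2\ll Q^{3\eps}\|\Psi_{j-1}\|_{(s+\eps)}^2.
\]
Let $J=2\beta^{-2}+1$. By \eqref{eq:Phi}, and after renaming $\eps$, we get $\sum_{q_0,\dots,q_j\leq Q}\|\Psi_j\|_{(3/4)}^2\ll Q^\eps$ for $j\leq J$. By Cauchy--Schwarz, the quantity
\begin{equation}\label{eq:V}
V(q)=\sum_{j\leq J}\ \sum_{q_0\cdots q_j\mid q}(q_0\cdots q_j)^{1/2}\|\Psi_j\|_{(3/4)}\qquad\text{satisfies}\qquad\sum_{q\leq Q}V(q)\ll Q^{1+\eps}.
\end{equation}

Now let $q\in\mathcal S\cap(Q/2,Q]$, and let $H$ have index $l\leq q^{1-\delta}=q^{1/2-2\beta}$. Then $H\supset U_q^l$, so it suffices to treat cosets of $U_q^l$. The multiplicative function $k(b)=[U_b:U_b^l]$ is the size of the $l$-torsion of $U_b$. By the definition of $\mathcal S$ we have $k(q)\leq lq^\beta\leq q^{1/2-\beta}$.

By merging prime powers, write $q$ as a product of at most $J$ pairwise coprime factors $b$ with $1<b\leq q^{\beta^2}$. Order them by increasing $\log k(b)/\log b$. Let $q_0$ be the shortest initial product that is at least $q^\beta$, and let $q_1,\dots,q_n$ be the remaining factors, in order. Put $k_j=q_j/|U_{q_j}^l|$. Our ordering ensures that
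\begin{equation}\label{eq:order}
q^\beta\leq q_0\leq q^{\beta+\beta^2},\qquad k_0\cdots k_j\ll q^\eps(q_0\cdots q_j)^{1/2-\beta}\quad(0\leq j\leq n).
\end{equation}

As $a$ runs over a coset of $U_q^l$, we have $a/q\equiv\sum_ja_j/q_j\bmod1$, where the $a_j$ run independently over cosets $S_j$ of $U_{q_j}^l$. The average of $\Phi(x+a_0/q_0)$ over $S_0$ is at most $k_0\Psi_0(x)$ in absolute value. For $j\geq1$, positivity gives
\[
\E_{a_j\in S_j}\Psi_{j-1}(x+a_j/q_j)\leq k_j\,\E_{a\bmod q_j}\Psi_{j-1}(x+a/q_j)\leq k_j\big(\|\Psi_{j-1}\|_2+\Psi_j(x)\big).
\]
Hence
\[
|\E_a\Phi(a/q)|\leq\sum_{j=1}^nk_0\cdots k_j\|\Psi_{j-1}\|_2+k_0\cdots k_n\Psi_n(0).
\]
By \eqref{eq:order}, the $j$th term of the sum is $\ll q^\eps q_j^{1/2}q_0^{-\beta}V(q)\leq q^{-\beta^2/2+\eps}V(q)$. The function $\Psi_n$ is invariant under translation by each of $1/q_1,\dots,1/q_n$, so its frequencies are multiples of $q/q_0$. Applying Cauchy--Schwarz to its Fourier series gives $\Psi_n(0)\ll q_0^{1/2}\|\Psi_n\|_{(3/4)}$. The last term is thus $\ll q^{-\beta+\eps}q_0^{1/2}V(q)\leq q^{-\beta^2/2+\eps}V(q)$. We conclude by \eqref{eq:V}.
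\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl} in cases (b) and (c)]
We need exceptional sets that do not depend on $\phi$. Take a locally finite smooth partition of unity $(\omega_i)$ on $X_N$, with each $\omega_i$ compactly supported in a coordinate cube. Enumerate as $(\phi_j)$ the functions $\eps_i(1+|\xi|)^{-5}\omega_i(x)e(\xi\cdot x)$, $\xi\in\Z^3$, where the $\eps_i>0$ are so small that $\sum_j\|\phi_j\|_{C^1}<\infty$. By Fourier expansion, every $\phi\in C_c^\infty(X_N)$ equals $\sum b_j\phi_j$ for a bounded sequence $(b_j)$. Hence
\[
D(\phi;cH)\ll_\phi\mathcal D(q):=\sum_j\max_{c'H':\,|H'|\geq q^\delta}D(\phi_j;c'H').
\]
For $y\geq1/Q$, the function $\Phi_y$ attached to $\phi_j$ satisfies \eqref{eq:Phi} after division by a constant multiple of $\|\phi_j\|_{C^1}$. The two propositions give $\sum_{Q/2<q\leq Q}\mathcal D(q)\ll Q^{1-2\eta}$, where the sum is over all $q$ in case (b) and over $q\in\mathcal S$ in case (c). So $\mathcal D(q)\leq q^{-\eta}$ for these $q$, with $O(Q^{1-\eta})$ exceptions up to $Q$.

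In case (b), let $\cE_1$ be the set of exceptions. In case (c), let $\cE_2$ consist of the exceptions and of all $q\notin\mathcal S$ without prime factors above $q^{\beta^2}$. This set has density zero. Indeed, almost no $q$ has a divisor $p^j>q^{\beta^2}$ with $j\geq2$, and the exponent of $U_q$ is $q^{1-o(1)}$ for almost all $q$ by \cite{EPS}.
\end{proof}

\section{The main terms}
\subsection{Distribution of multiplicative inverses}
For general $q$, the bound of \cite[Corollary 6.2]{No} for Kloosterman sums over cosets requires $\delta>2/3$. The next lemma covers $\delta>1/2$.

\begin{lemma}\label{lem:kloo}
For all $q$, all cosets $cH\subset U_q$ and all $m,n\in\Z$,
\[
\sum_{a\in cH}e\Big(\frac{ma+n\bar a}q\Big)\ll(m,n,q)^{3/2}q^{1/2+\eps}.
\]
\end{lemma}
\begin{proof}
The sum is bounded by $\E_{\chi\in H^\perp}|\sum_{a\in U_q}\chi(a)e((ma+n\bar a)/q)|$. The inner sum is a product of similar sums modulo $p^j\,\|\,q$, in which $m$ and $n$ are multiplied by a unit. For $j=1$, Weil's bound gives $O(p^{1/2}(m,n,p)^{1/2})$.

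For $j\geq2$ and $i=\lfloor j/2\rfloor$, a unit $a\bmod p^i$ is stationary if $A_\chi+ma-n\bar a\equiv0\bmod p^i$, and degenerate if also $p\mid ma+n\bar a$. The resulting bound for the local sum depends on $\chi$ only through $A_\chi$. The image of $H^\perp$ in $\prod_p\Z/p^i\Z$ is a product of subgroups $p^s\Z/p^i\Z$, because the factors have coprime orders. We may therefore average the local bounds independently.

There are $O((m,n,p^s)p^{i-s})$ units $a\bmod p^i$ with $ma\equiv n\bar a\bmod p^s$. Each is stationary for exactly one of the $p^{i-s}$ values of $A_\chi$, and no other unit is ever stationary. So the mean number of stationary classes is $O((m,n,p^j))$. If $p\nmid2(m,n)$, there are no degenerate classes when $s\geq1$, and their mean number is at most $2/p$ when $s=0$. In every case the mean of the local bound is $O(p^{j/2}(m,n,p^j)^{3/2})$.
\end{proof}

\begin{cor}\label{cor:torus}
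Let $|H|\geq q^\delta$ with $\delta>1/2$. For $M$-bounded $\psi$, uniformly in $M\geq1$,
\begin{equation}\label{eq:u}
\E_{a\in cH}\frac1{q|u_a|}\ll q^{-\eta},\qquad\E_{a\in cH}\max(0,-\log|u_a|)\ll1,\qquad\E_{a\in cH}|\log|u_a||\ll\log2M.
\end{equation}
Let $R(x,u)\ll1+|\log|u||$ be $1$-periodic in $x$. Suppose that $R$ changes by $O(\sqrt{\Delta/|u|})$ when $x$ and $u$ are moved by at most $\Delta\leq|u|/12$. Then for fixed $M>0$,
\begin{equation}\label{eq:transfer}
\E_{a\in cH}\sum_{\substack{u\equiv(a+\bar a)/q\bmod1\\0<|u|\leq M}}R(a/q,u)=\int_{-M}^M\int_0^1R(x,u)\,dx\,du+O_{R,M}(q^{-\eta}).
\end{equation}
\end{cor}
\begin{proof}
By Lemma \ref{lem:kloo} and the Erd\H os--Tur\'an--Koksma inequality, the points $(a/q,(a+\bar a)/q)$ have discrepancy $O(q^{-7\eta'})$ in $(\R/\Z)^2$, for some $\eta'>0$. In particular, the proportion of $a$ with $|u_a|\leq s$ is $O(s+q^{-7\eta'})$. As $|u_a|\geq1/q$, this gives \eqref{eq:u}.

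The region $|u|\leq q^{-\eta'}$ contributes $O(q^{-\eta'}\log q)$ to both sides of \eqref{eq:transfer}. Divide the rest into $O(q^{6\eta'})$ rectangles with sides at most $q^{-3\eta'}$. On each of them $R$ is $O(\log q)$ and varies by $O(q^{-\eta'})$. The discrepancy bound now gives \eqref{eq:transfer}.
\end{proof}

By Lemma \ref{lem:B}, the function $\cR_\phi$ satisfies the hypotheses on $R$.

\subsection{Non-vanishing of the secondary term}
Let $\operatorname{ht}(z)$ be the maximum of $\Im\gamma z$ over $\gamma\in\PSL_2(\Z)$. Fix a nonzero smooth function $f\geq0$ supported in $[1,2]$. For $Y\geq3$, the function $\phi_Y(z)=f(\operatorname{ht}(z)/Y)$ lifts to an element of $C_c^\infty(X_N)$. It is Lipschitz uniformly in $Y$, and $\av{\phi_Y}=c_f/Y$, where $c_f=\frac3\pi\int f(y)y^{-2}dy>0$.

\begin{prop}\label{prop:nonzero}
For $M\geq1$ and $Y\geq3M$, with an implied constant independent of $Y$,
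\[
\int_{-M}^M\int_0^1\Big|\cR_{\phi_Y}(x,u)+2c_f\frac{\log Y}Y\Big|\,dx\,du\ll_{f,M}\frac1Y.
\]
\end{prop}
\begin{proof}
Put $f_0=\int f(y)\,dy/y$, and let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\PSL_2(\Z)$. Unfolding $\phi_Y(z)=\sum_{\gamma\in\Gamma_\infty\backslash\PSL_2(\Z)}f(\Im\gamma z/Y)$ gives
\[
\int_0^1\phi_Y(x+iy)\,dx=f(y/Y)+\frac{I(yY)}Y,\qquad I(s)=\sum_{r\geq1}\varphi(r)\int_\R f\Big(\frac s{r^2(x^2+s^2)}\Big)dx.
\]
The function $I$ does not depend on $Y$. Hence
\begin{equation}\label{eq:AY}
\cA_{\phi_Y}=2f_0+\frac2Y\int_0^\infty\big(I(s)-c_f\mathbf 1_{s\leq Y}\big)\frac{ds}s=2f_0-2c_f\frac{\log Y}Y+O\Big(\frac1Y\Big).
\end{equation}

Let $\iota$ be the indicator function of the set of $z$ with $\Im\gamma z\geq Y/3$ for some $\gamma\in\PSL_2(\Z)\setminus\Gamma_\infty$. If $\iota(x+iy)=1$, then $x$ is within $\sqrt{3y/Y}/r$ of a fraction with denominator $r\leq\sqrt{3/(yY)}$. So $\iota$ vanishes for $y>1$, and $\int_0^1\iota(x+iy)\,dx\leq6/Y$.

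Now consider \eqref{eq:B} with $|u|\leq M$. The base point of $v^\pm(y)$ is within hyperbolic distance $1$ of $x^\pm+iy$, and $y<Y/3$. Thus $\phi_Y$ vanishes at both points unless $\iota(x^\pm+iy)=1$, and we may multiply the bound \eqref{eq:bracket} by $\iota(x^\pm+iy)$. The second integral in \eqref{eq:B} is $f_0+O(\int_\rho^\infty\iota(x^\pm+iy)\,dy/y)$. Integrating over $x$, we obtain
\[
\int_0^1|\cB_{\phi_Y}(x,u)+2f_0|\,dx\ll\frac{1+|\log|u||}Y.
\]
Together with \eqref{eq:R} and \eqref{eq:AY}, this proves the proposition.
\end{proof}

\section{Proofs of the theorems}
\subsection{Equidistribution and the error term}
Let $(q,H)$ be admissible, with $q$ so large that $\phi^\pm$ vanish for $y>q$. As $a$ runs over $cH$, the element $-\bar a$ runs over the coset $-\bar cH$. Apply Theorem \ref{thm:weyl} to $\phi$ and to $g\mapsto\phi(gw)$. This gives
\[
\E_{a\in cH}\sum_\pm\int_{1/q}^\infty\phi^\pm(x_a^\pm,y)\frac{dy}y=2\av\phi\log q+\cA_\phi+O(q^{-\eta}).
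\]
Combining this with Proposition \ref{prop:geo} and \eqref{eq:u}, we find that, uniformly in $\psi$,
\begin{equation}\label{eq:final}
\nu_{cH}^\psi(\phi)-\av\phi=\frac{\E_{a\in cH}\cR_\phi(a/q,u_a)+O(q^{-\eta})}{2\log q+2\,\E_{a\in cH}\log|u_a|+O(q^{-\eta})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:B} and \eqref{eq:u}, the numerator in \eqref{eq:final} is $O(\log2M)$, and the denominator is at least $2\log q-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Let $\psi$ be minimal. Then $u_a$ is the unique representative of $(a+\bar a)/q$ in $[-1/2,1/2]$, unless $a+\bar a$ is congruent to $0,\pm1,\pm2$ or $q/2$. By the discrepancy bound these exceptions have proportion $O(q^{-\eta})$, and each contributes $O(\log q)$. Apply \eqref{eq:transfer} with $M=1/2$ to $\cR_\phi$ and to $\log|u|$. Since $\int_{-1/2}^{1/2}\log|u|\,du=-\log2e$, part (i) follows from \eqref{eq:final}.

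For part (ii), apply \eqref{eq:transfer} to the nonnegative function $|\cR_{\phi_Y}+2c_fY^{-1}\log Y|$, and keep only the terms $u=u_a$. By Proposition \ref{prop:nonzero},
\[
\E_{a\in cH}\cR_{\phi_Y}(a/q,u_a)\leq\frac{-2c_f\log Y+O_{f,M}(1)}Y+O_{Y,M}(q^{-\eta}).
\]
Fix $Y$ so large that the first term is negative. The denominator in \eqref{eq:final} is $2\log q+O_M(1)$, so $\phi=\phi_Y$ has the required property.
\end{proof}

\subsection{Escape of mass}
\begin{proof}[Proof of Theorem \ref{thm:escape}]
We have $|H|=\varphi(q)/\varphi(r)\geq\varphi(m)$, and we may assume that $q$ is large. Let $a\in H$. Then $x_a^\pm\in\pm\frac1q+\frac1m\Z$. The trace of $\psi(a)$ is congruent to $2$ modulo $r$ and is not $2$, so its absolute value is at least $r-2$. The axis of $\psi(a)$ therefore has radius $\gg1/m$. By the proof of Proposition \ref{prop:geo}, for small fixed $\eps_0>0$ the arc representing $\cC_a$ crosses each height $y\in[1/q,\eps_0/m^2]$ twice.

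Let $z$ be a point of the arc at such a height. Its real part is within $y$ of an endpoint of the axis. By \eqref{eq:ends}, it is within $3y$ of a fraction whose denominator divides $m$. Sending that fraction to $\infty$ shows that
\[
\operatorname{ht}(z)\geq\frac y{10m^2y^2}\geq\frac1{10\eps_0}.
\]
If $\eps_0$ is small in terms of $\Omega$, the tangent vectors at these points lie outside $\Omega$. They account for a length of at least $2\log(\eps_0q/m^2)$, while $|\cC_a|\leq2\log(Mq)$. Hence, for every $a\in H$, the proportion of $\cC_a$ lying in $\Omega$ is at most
\[
1-\frac{\log(\eps_0q/m^2)}{\log(Mq)}=\frac{2\log m}{\log q}+O_{\Omega,M}\Big(\frac1{\log q}\Big).\qedhere
\]
\end{proof}

\end{document}
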